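\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{A Short Proof of the Friedel Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohmoto, Koma and Nakamura proved that the excess charge induced by a decaying
potential equals the spectral shift function at every positive energy.
We give a short proof which uses no microlocal analysis and is the same in all
dimensions. Its main estimate follows from Feynman's formula for the product of
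two denominators. The required decay exponent is lowered from $\alpha>n+3$ to
$\alpha>n+2$.
\end{abstract}

\maketitle

\section{Introduction}

An impurity in a gas of free fermions disturbs the particle density at
arbitrarily large distances. Friedel \cite{Friedel} found that the total
displaced charge can nevertheless be read off from the scattering data at a single
energy. If $\lambda>0$ is the Fermi energy, then this excess charge $Z(\lambda)$
and the scattering matrix $S(\lambda)$ satisfy
\begin{equation}\label{FSR}
Z(\lambda)=\frac{1}{2\pi i}\log\det S(\lambda).
\end{equation}

The model for this situation is the pair $H_0=-\triangle$, $H=H_0+V$ on
$L^2(\re^n)$, $n\ge1$, with a real measurable potential such that
\begin{equation}\label{decay}
|V(x)|\le C\jap{x}^{-\alpha},\qquad \jap{x}=(1+|x|^2)^{1/2}.
\end{equation}
By the Birman--Krein formula \cite{BK}, the right-hand side of \eqref{FSR}, with
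the appropriate branch, is Krein's spectral shift function (SSF) $\xi(\lambda)$
\cite{Kr}. The left-hand side needs a regularization. Let $E_H(\lambda)$ be the
spectral projection of $H$ for $(-\infty,\lambda]$. Take
$\vartheta\in C_0^\infty(\re^n)$ equal to $1$ near the origin, and put
\begin{equation}\label{defZ}
Z_R(\lambda)=\Tr\bigl[\vartheta_R(E_H(\lambda)-E_{H_0}(\lambda))\vartheta_R\bigr],
\qquad \vartheta_R(x)=\vartheta(x/R).
\end{equation}
The sum rule then amounts to the statement
\begin{equation}\label{main}
Z(\lambda):=\lim_{R\to\infty}Z_R(\lambda)=\xi(\lambda)
\quad\text{for every }\lambda>0.
\end{equation}

The difficulty is that the energy is fixed. After averaging in $\lambda$,
\eqref{main} is immediate from the trace formula. Averaged convergence is also
known when the cutoff is replaced by a large Dirichlet box \cite{GN,HM}, but in
that setting convergence at a fixed energy can fail \cite{Kirsch}.

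We know of two earlier approaches at a fixed energy. Kohmoto and Koma \cite{KK}
used the explicit Green function in three dimensions, with a sharp cutoff and a
compactly supported $V$. They proved that the limit exists, and identified it for
spherically symmetric $V$. Kohmoto, Koma and Nakamura \cite[Theorem~5]{KKN}
proved \eqref{main} in all dimensions for $\alpha>n+3$. They first construct
$\xi(\lambda)$ pointwise from weighted trace class estimates for powers of the
resolvents, treating $n\le3$ and $n\ge4$ in turn. They then estimate $Z_R-\xi$
by a pseudodifferential decomposition into incoming and outgoing parts and the
microlocal resolvent estimates of Isozaki and Kitada.

Here we prove \eqref{main} for $\alpha>n+2$. In view of the averaged
convergence, it is enough to bound $Z_R'$ uniformly in $R$. This also yields the
pointwise existence and continuity of the SSF, so that no separate construction
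is needed.\footnote{\ Continuity of the SSF is known for $\alpha>n$
\cite[Section~3]{Y}. We do not use this result.}
Following \cite{KKN}, we move the cutoff between two free resolvents by cyclicity
of the trace. We then expand the cutoff in plane waves. By Feynman's formula
\cite{Feynman},
\begin{equation}\label{Feyn}
\frac1{uv}=\int_0^1\frac{dt}{(tu+(1-t)v)^2},
\end{equation}
the operator $(H_0-z)^{-1}e^{ik\cdot x}(H_0-z)^{-1}$ is an average of squared free
resolvents, multiplied by plane waves on both sides. Plane waves are unitary and
commute with weights, and this gives the bound. Besides Krein's theory, which
defines $\xi$, we rely on the ordinary limiting absorption principle and on
Plemelj's theorem for Cauchy integrals.

Section~\ref{sec:SSF} recalls the definition of the SSF and describes the jumps of
the resolvents across the positive axis. Section~\ref{sec:FSR} contains the proof
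of \eqref{main}.

\section{The Spectral Shift Function and the Resolvents}\label{sec:SSF}

From now on \eqref{decay} holds with $\alpha>n+2$. We write $\cI_1$ for the trace
class and $\norm{\cdot}_1$ for its norm.

\subsection{Definition of the SSF}

Fix $M>-\inf\sigma(H)$ and a positive integer $\ell>n/2-1$. Let
$\mu(\lambda)=(\lambda+M)^{-\ell}$, $A=\mu(H)$ and $A_0=\mu(H_0)$. The following
facts are classical and hold whenever $\alpha>n$.\footnote{\ See
\cite[Theorems~2.1 and~3.1]{Y} and the paragraph before the latter. Our sign
convention for $\xi$ is that of \cite{KKN}, which is opposite to that of \cite{Y}.}
We have $A-A_0\in\cI_1$, and there is a real $\eta\in L^1(\re)$ such that
$\Delta(w)=\det[(A-w)(A_0-w)^{-1}]$ satisfies
\begin{equation}\label{Krein}
\log\Delta(w)=\int_\re\frac{\eta(s)}{s-w}\,ds,\qquad \Im w>0,
\end{equation}
for the branch which tends to $0$ as $\Im w\to\infty$. If
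$\tilde\xi=\eta\circ\mu$ on $(-M,\infty)$ and $\tilde\xi=0$ elsewhere, then for
every $f\in C_0^\infty(\re)$,
\begin{equation}\label{TF}
f(H)-f(H_0)\in\cI_1,\qquad
\Tr[f(H)-f(H_0)]=-\int f'(\lambda)\tilde\xi(\lambda)\,d\lambda .
\end{equation}

The function $\tilde\xi$ is determined only almost everywhere. At an individual
energy the SSF is defined, as in \cite{KKN}, by
\begin{equation}\label{defxi}
\xi(\lambda)=\lim_{w\to\mu(\lambda),\ \Im w>0}\ \frac1\pi\Im\log\Delta(w),
\end{equation}
provided that the limit exists. Its existence for all $\lambda>0$ will be part of
Theorem~\ref{thm:main}.

\subsection{Jumps across the positive axis}

In high dimensions we cannot take traces of weighted resolvents, but we can take
traces of their jumps. Consider norm continuous functions
$X:\co\setminus\re\to B(L^2(\re^n))$ which extend norm continuously to
$(0,\infty)$ from each half-plane, and write
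\[
X_\pm(\lambda)=X(\lambda\pm i0),\qquad J(X)=\frac{X_+-X_-}{2\pi i}.
\]
Let $\cA$ be the set of those $X$ for which $J(X)$ is a continuous
$\cI_1$-valued function on $(0,\infty)$. For $X\in\cA$ put
\[
N_\lambda(X)=\max_\pm\norm{X_\pm(\lambda)}+\norm{J(X)(\lambda)}_1,
\]
which is continuous in $\lambda>0$. A constant bounded operator $B$ belongs to
$\cA$, with $N_\lambda(B)=\norm B$. The identities
\[
J(XY)=J(X)Y_++X_-J(Y),\qquad J(YX)=Y_+J(X)+J(Y)X_-
\]
show that $\cA$ is an algebra, and that
\begin{equation}\label{rules}
N_\lambda(XY)\le N_\lambda(X)N_\lambda(Y),\qquad \Tr J(XY)=\Tr J(YX).
\end{equation}

Let $\rho=\jap{x}^{-\alpha/2}$, so that $V=\rho U\rho$ with a bounded function
$U$. We set
\[
G(z)=\rho(H-z)^{-1}\rho,\qquad G_0(z)=\rho(H_0-z)^{-1}\rho,
\]
and note that $G_0'(z)=\rho(H_0-z)^{-2}\rho$.

\begin{prop}\label{prop:A}
The functions $G_0$, $G_0'$ and $G$ belong to $\cA$.
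\end{prop}

\begin{proof}
By the Fourier transform, $\rho E_{H_0}(\lambda)\rho$ has for $\lambda>0$ the
derivative
\[
F(\lambda)=\frac{\lambda^{n/2-1}}{2(2\pi)^n}\int_{S^{n-1}}
|\psi_{\lambda,\omega}\rangle\langle\psi_{\lambda,\omega}|\,d\omega,
\qquad \psi_{\lambda,\omega}(x)=\rho(x)e^{i\sqrt\lambda\,\omega\cdot x}.
\]
Since $\alpha>n+2$, we have $\jap{x}^{1+\varepsilon}\rho\in L^2$ for some
$\varepsilon\in(0,1)$. Hence $\lambda\mapsto\psi_{\lambda,\omega}\in L^2$ is
locally of class $C^{1,\varepsilon}$, uniformly in $\omega$. Therefore $F$ is
locally $C^{1,\varepsilon}$ with values in $\cI_1$. For $0<a<b$, the spectral
theorem and an integration by parts give
\[
G_0(z)\equiv\int_a^b\frac{F(s)}{s-z}\,ds,\qquad
G_0'(z)\equiv\int_a^b\frac{F'(s)}{s-z}\,ds
\]
modulo functions which are analytic across $(a,b)$. By Plemelj's
theorem,\footnote{\ If $\Phi$ is H\"older continuous on $[a,b]$, then
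$\int_a^b\Phi(s)(s-z)^{-1}ds$ extends continuously to $(a,b)$ from each half-plane,
and the upper boundary value minus the lower one is $2\pi i\Phi$. See
\cite[Chapter~2]{Mu}. The proof is the same for Banach space valued $\Phi$.}
$G_0,G_0'\in\cA$, with $J(G_0)=F$ and $J(G_0')=F'$.

The limiting absorption principle\footnote{\ If \eqref{decay} holds with
$\alpha>1$, then $H$ has no positive eigenvalues \cite{Kato}, and for $s>1/2$ the
function $\jap{x}^{-s}(H-z)^{-1}\jap{x}^{-s}$ extends norm continuously to
$(0,\infty)$ from each half-plane \cite{A}. See also
\cite[Sections~XIII.8 and~XIII.13]{RS}.}
provides the continuous extensions of $G$. The resolvent identities read
$G=(1-GU)G_0=G_0(1-UG)$, and so
\[
(1-G_+U)F(1-UG_-)=\frac{G_+(1-UG_-)-(1-G_+U)G_-}{2\pi i}=J(G).
\]
The left-hand side is continuous in $\cI_1$. Thus $G\in\cA$.
\end{proof}

\section{The Friedel Sum Rule}\label{sec:FSR}

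We first check that \eqref{defZ} makes sense, and compute its derivative. By the
Trotter product formula, the kernel of $e^{-H}$ is dominated by
$e^{\norm V_\infty}$ times the free heat kernel. Hence $\vartheta_Re^{-H}$ and
$e^{-H}\vartheta_R$ are Hilbert--Schmidt. Since $e^{2H}E_H(\lambda)$ is bounded,
$\vartheta_RE_H(\lambda)\vartheta_R$ is of trace class. The same applies to $H_0$,
so that
\[
D_R(\lambda):=\vartheta_R(E_H(\lambda)-E_{H_0}(\lambda))\vartheta_R\in\cI_1 .
\]

The function $q_R=\vartheta_R/\rho$ is bounded for each $R$, and Stone's formula
gives
\[
D_R(b)-D_R(a)=\int_a^bJ\bigl(q_R(G-G_0)q_R\bigr)(\lambda)\,d\lambda,
\qquad 0<a<b.
\]
By Proposition~\ref{prop:A}, $D_R$ is therefore a $C^1$ function from
$(0,\infty)$ to $\cI_1$. Iterating the resolvent identity, we have
\[
G-G_0=-G_0TG_0,\qquad T:=U-UGU\in\cA .
\]
Applying \eqref{rules} with $X=q_RG_0$ and $Y=TG_0q_R$, we obtain
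\begin{equation}\label{Zprime}
Z_R'=-\Tr J(TK_R)\quad\text{on }(0,\infty),
\end{equation}
where $K_R:=G_0q_R^2G_0\in\cA$, that is,
\[
K_R(z)=\rho(H_0-z)^{-1}\vartheta_R^2(H_0-z)^{-1}\rho .
\]

\begin{thm}\label{thm:main}
Let $n\ge1$, and suppose \eqref{decay} with $\alpha>n+2$. Then the limit
\eqref{defxi} exists for every $\lambda>0$, and $\xi$ is locally Lipschitz
continuous on $(0,\infty)$. Moreover,
\[
\lim_{R\to\infty}Z_R(\lambda)=\xi(\lambda)
\]
for every $\lambda>0$, uniformly on compact subsets of $(0,\infty)$.
\end{thm}

\begin{proof}
Given $\varphi\in C_0^\infty((0,\infty))$, choose $f\in C_0^\infty(\re)$ with
$f(s)=\int_s^\infty\varphi(\lambda)\,d\lambda$ for $s\ge-M$. Then
$f(H)=\int\varphi(\lambda)E_H(\lambda)\,d\lambda$, and likewise for $H_0$. Since
$\vartheta_R^2\to1$ strongly and boundedly, \eqref{TF} implies
\begin{equation}\label{weak}
\int\varphi Z_R\,d\lambda=\Tr\bigl[\vartheta_R^2(f(H)-f(H_0))\bigr]
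\longrightarrow\int\varphi\,\tilde\xi\,d\lambda\qquad(R\to\infty).
\end{equation}

By \eqref{Zprime} and \eqref{rules}, we have
$|Z_R'(\lambda)|\le N_\lambda(T)N_\lambda(K_R)$. Lemma~\ref{lem:key} below shows
that this is bounded on compact subsets of $(0,\infty)$, uniformly in $R\ge1$.
The trace in \eqref{weak} is bounded in $R$. Using it for one $\varphi$ with
$\int\varphi=1$, we see that the functions $Z_R$ are also uniformly bounded on
compact subsets. By the Arzel\`a--Ascoli theorem, every sequence $R_j\to\infty$
has a subsequence along which $Z_R$ converges locally uniformly to a locally
Lipschitz function $Z$. By \eqref{weak}, $Z=\tilde\xi$ almost everywhere on
$(0,\infty)$. Thus $Z$ does not depend on the sequence, and $Z_R\to Z$ locally
uniformly as $R\to\infty$.

Finally, let $\lambda>0$. Near $\mu(\lambda)$, the function $\eta$ agrees almost
everywhere with the continuous function $Z\circ\mu^{-1}$. By \eqref{Krein},
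$\pi^{-1}\Im\log\Delta$ is the Poisson integral of $\eta$. Hence the limit
\eqref{defxi} exists and equals $Z(\lambda)$.
\end{proof}

It remains to prove the uniform bound, which concerns only the free Hamiltonian.

\begin{lem}\label{lem:key}
For $0<a<b$ there is a constant $C$ such that $N_\lambda(K_R)\le C$ for all
$\lambda\in[a,b]$ and $R\ge1$.
\end{lem}

\begin{proof}
Let $p=-i\nabla$, and let $e_k$ be multiplication by $e^{ik\cdot x}$, so that
$g(p)e_k=e_kg(p+k)$ for bounded $g$. For $z\notin\re$ we apply \eqref{Feyn} in
momentum space, with $u=|p+k|^2-z$ and $v=|p|^2-z$. This is allowed because $u$
and $v$ have the same nonzero imaginary part. Since
\[
tu+(1-t)v=|p+tk|^2-z+t(1-t)|k|^2,
\]
we get
\begin{equation}\label{identity}
\begin{aligned}
&(H_0-z)^{-1}e_k(H_0-z)^{-1}\\
&\qquad=e_k\int_0^1\bigl(|p+tk|^2-z+t(1-t)|k|^2\bigr)^{-2}dt\\
&\qquad=\int_0^1e_{(1-t)k}\bigl(H_0-z+t(1-t)|k|^2\bigr)^{-2}e_{tk}\,dt .
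\end{aligned}
\end{equation}
Here and below, operator integrals are taken in the strong sense.

Write $\vartheta(x)^2=\int h(k)e^{ik\cdot x}dk$ with a Schwartz function $h$, and
put $h_R(k)=R^nh(Rk)$. Choose $\chi\in C_0^\infty(\re^n)$ with $0\le\chi\le1$,
equal to $1$ near $0$ and supported in $\{|k|^2\le2a\}$. Then
\[
\vartheta_R(x)^2=\int\chi h_R\,e^{ik\cdot x}dk+r_R(x),\qquad
r_R(x)=\int(1-\chi)h_R\,e^{ik\cdot x}dk .
\]
For every multi-index $\gamma$, every $m\ge n+|\gamma|$ and $R\ge1$, we have
\[
|\partial^\gamma h_R(k)|\le C_{\gamma,m}R^{n+|\gamma|}|Rk|^{-m}
\le C_{\gamma,m}|k|^{-m}.
\]
As $1-\chi$ vanishes near $0$, the functions $(1-\chi)h_R$ form a bounded set in
the Schwartz space, and so do the $r_R$. In particular,
$\sup_{R\ge1}\norm{\rho^{-2}r_R}_\infty<\infty$.

Since $\rho$ commutes with plane waves, \eqref{identity} yields
\begin{align*}
K_R(z)={}&G_0(z)\,\rho^{-2}r_R\,G_0(z)\\
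&+\int\chi(k)h_R(k)\int_0^1e_{(1-t)k}\,G_0'\bigl(z-t(1-t)|k|^2\bigr)\,e_{tk}\,dt\,dk .
\end{align*}
For $\lambda\in[a,b]$ and $k\in\operatorname{supp}\chi$, the shifted energy
$\lambda-t(1-t)|k|^2$ lies in $[a/2,b]$. By Proposition~\ref{prop:A}, the
integrand converges in norm as $z\to\lambda\pm i0$, uniformly in $(t,k)$, so the
formula holds for both boundary values. The jump of the integrand is continuous
in $(t,k)$ in the trace norm, because $J(G_0')$ is trace norm continuous and
$e_k$ is a strongly continuous unitary group. Unitary factors change neither the
operator norm nor the trace norm, and $\norm{h_R}_{L^1}=\norm h_{L^1}$. Therefore
\[
N_\lambda(K_R)\le N_\lambda(G_0)^2\norm{\rho^{-2}r_R}_\infty
+2\norm h_{L^1}\max_{s\in[a/2,b]}N_s(G_0').
\]
The right-hand side is bounded for $\lambda\in[a,b]$ and $R\ge1$.
\end{proof}

\begin{rem}
The shifted energy $\lambda-t(1-t)|k|^2$ reaches the threshold $0$ for some
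$t\in[0,1]$ exactly when $|k|\ge2\sqrt\lambda$, and $2\sqrt\lambda$ is the wave
number of the Friedel oscillations. The smoothness of $\vartheta$ makes the
contribution of these wave numbers negligible.
\end{rem}

\end{document}
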